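\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ho}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\Ric}{\mathfrak{Ric}}
\newcommand{\life}{\mathbf e}

\begin{document}

\title[Quasi-invariance for the horizontal Wiener measure]{Quasi-invariance for the horizontal Wiener measure on sub-Riemannian manifolds and complete foliations}
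\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cameron--Martin theorem, Driver's flow, sub-Riemannian geometry, Riemannian foliation}
\subjclass[2020]{Primary 58J65; Secondary 60H07, 53C12, 53C17}

\begin{abstract}
We prove a Cameron--Martin--Driver theorem on every compact sub-Riemannian manifold. Each damped Cameron--Martin vector field generates a global flow on the path space, the horizontal Wiener measure is quasi-invariant under this flow, and the densities obey the Euclidean $L^p$ bounds. On a noncompact manifold it is enough that the vector field be integrable. We also prove that the quasi-invariance theorem of Baudoin, Feng and Gordina extends, as they conjectured, to complete totally geodesic Riemannian foliations. Neither curvature bounds nor stochastic completeness are needed for this, but the hypothesis on the leaves cannot be removed.
\end{abstract}

\maketitle
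\tableofcontents

\section{Introduction}

\subsection{Background}

This paper is about flows on the path space of a sub-Riemannian manifold which preserve the null sets of the horizontal Wiener measure. The model is the theorem of B.~Driver \cite{Dr}: on a compact Riemannian manifold, the stochastic parallel translate of a Cameron--Martin path generates a flow under which the Wiener measure is quasi-invariant. Extensions and other proofs are in \cite{ES,Hsu95,No}. E.~Hsu and C.~Ouyang \cite{HO}, building on \cite{Hsu02}, proved the theorem for Riemannian manifolds which are both geodesically and stochastically complete.

F.~Baudoin, Q.~Feng and M.~Gordina \cite[Theorem 2]{BFG} obtained a sub-Riemannian version under three hypotheses: the manifold is compact, the horizontal bundle is normal to a Riemannian foliation, and the leaves are totally geodesic. They conjectured that compactness can be replaced by completeness \cite[Remark 1.1]{BFG}.

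The infinitesimal form of the theorem, which is an integration by parts formula, is known more generally. K.~D.~Elworthy, Y.~Le~Jan and X.-M.~Li \cite[Chapter 4]{ELL} proved it for diffusions of constant rank on compact manifolds; see also \cite{Be07}. L.-J.~Cheng, E.~Grong and A.~Thalmaier \cite{CGT} extended the formulas of \cite{BFG} to structures with a metric preserving complement. Such a formula does not by itself give a global flow, as the field $x^2\partial_x$ on the Gaussian line shows. As far as we know, global flows for degenerate diffusions have been constructed only in the setting of \cite{BFG}, and in the elementary case where there is a global horizontal frame and one translates the driving noise.

The obstacle is that a variation of a horizontal path is propagated by the adjoint connection, which in general preserves no metric. The variation then solves a linear stochastic equation with multiplicative noise, and the uniform bounds behind the Picard iteration of \cite{Dr,Hsu95} are lost. The same limitation appears in the work of M.~Arnaudon, K.~A.~Coulibaly and A.~Thalmaier \cite{ACT}, who move the starting point of a diffusion by infinitesimal parallel coupling. They solve their flow equation for elliptic generators, and for generators of constant rank only at the initial value of the flow parameter. Other related work includes D.~Bell's flows for elliptic diffusions \cite{Be06} and the local flows obtained from rough paths in \cite{Ba,LQ}. There are also general theorems on flows on the flat Wiener space \cite{CC,Cr,GZ,HUZ}. We do not use them, and we have not examined how much of the compact case could be recovered from them.

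\subsection{Main results and organization of the paper}

Let $\M$ be a connected manifold and $\Ho\subset T\M$ a subbundle of rank $n$ with a metric $g_\Ho$. All geometric data are smooth, and $\Ho$ need not be bracket-generating. Let $\nabla$ be any connection on $T\M$ preserving $\Ho$ and $g_\Ho$. We write $T$ for its torsion, $\Ric$ for its horizontal Ricci curvature and $\Delta_\Ho$ for the horizontal trace of its Hessian. For an arbitrary vector field $Z$, let $X$ be the diffusion started at $x_0$ with generator $\frac12L$, where $L=\Delta_\Ho+2Z$. We denote by $\life$ its lifetime, by $U$ a parallel orthonormal frame of $\Ho$ along $X$, and by $\omega$ the driving Brownian motion in $\R^n$.

The \emph{horizontal Wiener measure} $\mu_L$ is the law of $X$ restricted to the event that $X$ does not explode in $[0,1]$. It is a measure of mass at most one on the space $W_{x_0}(\M)$ of continuous paths $[0,1]\to\M$ from $x_0$. Let $\CM$ be the Cameron--Martin space of $\R^n$-valued paths, with $\|h\|^2=\int_0^1|\dot h_s|^2ds$. To $h\in\CM$ we attach two vector fields on the path space, which vanish at $s=0$ and solve covariant Stratonovich equations along $X$:
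\begin{align}
D\mathbf v^h&=T(\circ dX,\mathbf v^h)+\bigl(U\dot h+\nabla_{\mathbf v^h}Z-\tfrac12\Ric(\mathbf v^h)\bigr)ds,\label{e.damped}\\
D\mathbf t^h&=T(\circ dX,\mathbf t^h)+U\dot h\,ds.\label{e.undamped}
\end{align}
The \emph{damped field} $\mathbf v^h$ is the one in the integration by parts formulas of \cite{ELL,CGT}. For the Bott connection of a foliation, $\mathbf t^h$ is the tangent process of \cite{BFG}.

\begin{definition}\label{d.flow}
A $\mu_L$-a.e.\ defined vector field $v$ on $W_{x_0}(\M)$ \emph{generates a quasi-invariant flow} if there are measurable maps $\zeta_t$ of $W_{x_0}(\M)$ to itself, $t\in\R$, such that
\begin{enumerate}
\item $(\zeta_t)_*\mu_L$ is equivalent to $\mu_L$ for every $t$;
\item $\zeta_0=\mathrm{Id}$ and $\zeta_\lambda\circ\zeta_t=\zeta_{\lambda+t}$ a.e., for all $\lambda$ and $t$;
\item $t\mapsto\zeta_t(w)$ is a $C^1$ curve in $W_{x_0}(\M)$ for a.e.\ $w$, and $\partial_t\zeta_t=v\circ\zeta_t$ a.e.\ for every $t$.
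\end{enumerate}
\end{definition}

The first result needs no foliation and no condition on the torsion.

\begin{theorem}[Theorems \ref{t.QI} and \ref{t.damped}, Corollary \ref{c.ergodic}]\label{A}
Let $h\in\CM$. Suppose that $\M$ is compact or, more generally, that for some complete Riemannian metric on $\M$
\begin{equation}\label{e.L1}
\E\sup_{s\leqslant1,\ s<\life}|\mathbf v^h_s|<\infty .
\end{equation}
Then $\mathbf v^h$ generates a quasi-invariant flow. With $\delta=\int_0^1\langle\dot h,d\omega\rangle$ we have
\begin{equation}\label{e.density}
K_t:=\frac{d(\zeta_t)_*\mu_L}{d\mu_L}=\exp\int_0^t\delta\circ\zeta_{-\lambda}\,d\lambda,
\end{equation}
and for every $p\in\R\setminus(0,1)$
\begin{equation}\label{e.Lp}
\int K_t^p\,d\mu_L\leqslant\exp\bigl(\tfrac12p(p-1)t^2\|h\|^2\bigr).
\end{equation}
If \eqref{e.L1} holds for all $h$, then a set invariant under all these flows has measure $0$ or $1$.
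\end{theorem}

The bound \eqref{e.Lp} does not depend on the geometry, and it is an equality for Brownian motion in $\R^n$. The second result concerns the vector field of \cite{BFG} itself, and it contains the conjectured extension of their theorem.

\begin{theorem}[Theorems \ref{t.QI} and \ref{t.foliation}]\label{B}
Let $\Ho$ be normal to a Riemannian foliation with a complete bundle-like metric, let $\nabla$ be the Bott connection, and let $Z$ be horizontal. Suppose that the leaves are totally geodesic, or that $\M$ is compact. Then $\mathbf t^h$ generates a quasi-invariant flow for every $h\in\CM$. For $Z=0$ the density is given by \eqref{e.density} with
\begin{equation}\label{e.div}
\delta=\int_0^1\bigl\langle\dot h_s+\tfrac12U_s^{-1}\Ric(U_sh_s),d\omega_s\bigr\rangle .
\end{equation}
\end{theorem}

No bound on curvature or torsion is assumed, and $X$ may explode. For the foliation by points, Theorem \ref{B} therefore also removes stochastic completeness from the theorem of \cite{HO}. Completeness of the manifold and of the diffusion is, however, not enough for either of our two theorems.

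\begin{theorem}[Examples \ref{x.submersion} and \ref{x.riccati}]\label{C}\leavevmode
\begin{enumerate}
\item There is a complete metric on $\R^4$ and a Riemannian submersion onto the Euclidean plane with the following properties. The bundle $\Ho$ is bracket-generating, the horizontal Laplacian $L=\operatorname{div}\nabla_\Ho$ is stochastically complete, and for some $h\in\CM$ the field $\mathbf t^h$ generates no quasi-invariant flow.
\item On the Euclidean plane there are a drift $Z$ and $h\in\CM$ such that $X$ does not explode and $\mathbf v^h$ generates no quasi-invariant flow.
\end{enumerate}
\end{theorem}

The flow equation has two parameters, the time $s$ of the path and the time $t$ of the flow, a point of view emphasized in \cite{No,ACT}. We solve it as a stochastic differential equation in $s$ with values in a Sobolev space of functions of $t$. Local existence is then standard, and the problem is to exclude explosion. The damping makes the drift of the perturbed noise bounded by $|t||\dot h_s|$, however large the variation is. Polynomial moments then suffice to show that the solution cannot explode while the paths stay in a compact set. For noncompact foliations the vertical part of $\mathbf t^h$ is not controlled in this way. There we use the fact that horizontal transport acts isometrically on the leaves.

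Section \ref{s.prelim} contains preliminaries. In Section \ref{s.calculus} we construct the maximal solution of the flow equation on an arbitrary manifold. Quasi-invariance and the two counterexamples are in Section \ref{s.QI}. In Section \ref{s.IBP} we deduce that integration by parts holds whenever its two sides are integrable.

\begin{remark}
The rank of $\Ho$ is constant throughout. We do not decide whether the undamped field $\mathbf t^h$ generates a global flow for every compatible connection on a compact manifold.
\end{remark}

\section{Geometric and stochastic preliminaries}\label{s.prelim}

\subsection{Compatible connections and the horizontal frame bundle}

\begin{assumption}
Parallel transport for the connection $\nabla$ on $T\M$ maps $\Ho$ isometrically onto itself.
\end{assumption}

Such connections always exist: take the direct sum of a metric connection on $\Ho$ and any connection on a complement. Our conventions are $T(V,W)=\nabla_VW-\nabla_WV-[V,W]$ and $R(V,W)=[\nabla_V,\nabla_W]-\nabla_{[V,W]}$. In a local orthonormal frame $X_1,\dots,X_n$ of $\Ho$,
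\[
\Ric(v)=\sum_iR(v,X_i)X_i\in\Ho\quad(v\in T\M),\qquad
\Delta_\Ho=\sum_i(X_i^2-\nabla_{X_i}X_i).
\]
Every diffusion operator with the symbol of $\Delta_\Ho$ is of the form $\Delta_\Ho+2Z$.

\begin{notation}
Let $\pi:\OO\to\M$ be the bundle of isometries $u:\R^n\to\Ho_x$. Its fibers are compact. The $\mathfrak{so}(n)$-valued connection form is $\varpi(\dot u)=u^{-1}\nabla_tu$. Let $A_1,\dots,A_n,A_0$ be the vector fields in $\ker\varpi$ which project to $ue_1,\dots,ue_n,Z$, and put $A(u)z=\sum_{i=1}^nz^iA_i(u)$ for $z\in\R^n$. We fix $u_0\in\pi^{-1}(x_0)$.
\end{notation}

We embed $\OO$ as a closed submanifold of some $\R^N$, so that $T\OO$ is closed in $\R^{2N}$. Vector fields and vector-valued one-forms on $\OO$ are extended smoothly to $\R^N$, and a prime denotes differentiation in $\R^N$.

\subsection{Riemannian foliations and the Bott connection}

Let $\F$ be a foliation with a bundle-like metric $g$, so that it is locally given by Riemannian submersions. Let $\V$ be tangent to the leaves and $\Ho=\V^\perp$, with orthogonal projections $\pi_\V$ and $\pi_\Ho$. If $W$ is a section of one of these two bundles, the Bott derivative $\nabla_VW$ is the projection to that bundle of the Levi-Civita derivative when $V$ lies in the same bundle, and of $[V,W]$ when $V$ lies in the other one. We use the following standard facts; see \cite[Chapter 5]{To} and \cite[Section 2]{BFG}.
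\begin{itemize}
\item[(B1)] $\nabla$ preserves $\Ho$, $\V$ and $g_\Ho$. The torsion takes values in $\V$, and $T(V,\cdot)=0$ for $V\in\V$.
\item[(B2)] Locally $(\Ho,\nabla)$ is the pull-back of the tangent bundle of the base of a defining submersion, with its Levi-Civita connection. In particular $R(V,\cdot)$ vanishes on $\Ho$ for $V\in\V$.
\item[(B3)] If the leaves are totally geodesic, then $\nabla g=0$.
\end{itemize}
The symmetric operator $\operatorname{div}\nabla_\Ho$ differs from $\Delta_\Ho$ by the mean curvature vector of the leaves. This vector is horizontal, and it vanishes in the totally geodesic case.

\subsection{Horizontal Brownian motion}

We work on the Wiener space $(W_0(\R^n),\mu)$, with coordinate process $\omega$ and completed filtration $(\mathcal B_s)$. The time $s$ always lies in $[0,1]$. Stopping times take values in $[0,1]\cup\{\infty\}$, and $\inf\emptyset=\infty$. The diffusion is $X=\pi(U)$, where
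\[
dU=A(U)\circ d\omega+A_0(U)\,ds,\qquad U_0=u_0 .
\]
Thus $\mu_L$ is the image under $\omega\mapsto X$ of the restriction of $\mu$ to $\Omega_0=\{\life=\infty\}$. This map has an a.e.\ defined measurable inverse, since $U$ is the stochastic parallel transport of $u_0$ along $X$ and $d\omega=U^{-1}(\circ dX-Z\,ds)$. We identify $(\Omega_0,\mu)$ with $(W_{x_0}(\M),\mu_L)$ in this way.

\begin{remark}\label{r.drift}
If $Z$ is horizontal, then $A_0(u)=A(u)u^{-1}Z$. By Girsanov's theorem, $\mu_L$ and $\mu_{\Delta_\Ho}$ are equivalent on the set of paths staying in a given relatively compact open set. Hence they are equivalent. Since \eqref{e.undamped} does not involve $Z$, it defines the same functional $\mathbf t^h$ for both measures.
\end{remark}

From now on $h\in\CM$ is fixed and $\kappa_s=1+|\dot h_s|$. All our moment bounds come from the following lemma.

\begin{lemma}\label{l.moment}
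Let $z$ be a continuous adapted process in a separable Hilbert space, with $z_0$ deterministic and $dz=f\,d\omega+f_0\,ds$. Suppose that
\[
|f|\leqslant c|z|+\gamma,\qquad |f_0|\leqslant\kappa_s(c|z|+\gamma),
\]
where $c$ is a constant and $\gamma\geqslant0$ is any random variable. Then for $p\geqslant2$ we have $\E\sup_s|z_s|^p\leqslant C(|z_0|^p+\E\gamma^p)$, where $C$ depends only on $c,p,n,\|h\|$.
\end{lemma}

\begin{proof}
By stopping we may assume that $z$ is bounded. Let $\psi(s)=\E\sup_{s'\leqslant s}|z_{s'}|^p$. Apply the Burkholder--Davis--Gundy inequality to the martingale part, and the Cauchy--Schwarz inequality with $\kappa\in L^2$ to the drift. This gives $\psi(s)\leqslant C(|z_0|^p+\E\gamma^p+\int_0^s\psi)$, and Gronwall's lemma applies.
\end{proof}

For a process defined only before an explosion time, we apply the lemma to stopped processes and use monotone convergence.

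\section{Horizontal calculus of variations}\label{s.calculus}

\subsection{Variation of the development map}

For continuous $\R^n$-valued semimartingales $w$ and $\mathbf p$, consider the equation of the development of $w$ together with its linearization in the direction $\mathbf p$:
\begin{equation}\label{e.strat}
\begin{aligned}
dU&=A(U)\circ dw+A_0(U)\,ds,\\
d\xi&=\sum_{i=1}^nA_i'(U)\xi\circ dw^i+A_0'(U)\xi\,ds+A(U)\circ d\mathbf p .
\end{aligned}
\end{equation}
The vector fields in this system are tangent to $T\OO$, so a solution started in $T\OO$ stays there. The next lemma is the usual consequence of the structure equations, as in \cite{Dr,Hsu95,CGT}.

\begin{lemma}\label{l.variation}
Let $(U,\xi)$ solve \eqref{e.strat} in $T\OO$, and put $X=\pi(U)$, $v=\pi_*\xi$, $\rho=\varpi(\xi)$. Then
\begin{align}
d\rho&=U^{-1}R(\circ dX,v)U,\label{e.rho}\\
Dv&=T(\circ dX,v)+\nabla_vZ\,ds+U\circ(\rho\circ dw+d\mathbf p).\label{e.v}
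\end{align}
\end{lemma}

\begin{proof}
First let $w$ and $\mathbf p$ be smooth. Then $\xi=\partial_tu|_{t=0}$, where $u(\cdot,t)$ develops $w+t\mathbf p$ from a suitable initial frame. With $x=\pi(u)$ we have $\nabla_su=0$ and $\partial_sx=u(\dot w+t\dot{\mathbf p})+Z$. Hence, at $t=0$,
\begin{gather*}
\partial_s(u^{-1}\nabla_tu)=u^{-1}\nabla_s\nabla_tu=u^{-1}R(\partial_sx,v)u,\\
\nabla_sv-T(\partial_sx,v)=\nabla_t\partial_sx=u(\rho\dot w+\dot{\mathbf p})+\nabla_vZ .
\end{gather*}
The initial point and $\dot w,\dot{\mathbf p}$ are arbitrary, so these are pointwise identities for the vector fields in \eqref{e.strat}. The general case follows from the Stratonovich chain rule.
\end{proof}

\subsection{Tangent processes}

To treat \eqref{e.damped} and \eqref{e.undamped} together, fix a bundle map $\beta:T\M\to\Ho$. For $y=(u,\xi)$ put
\[
q(y)=-\varpi(\xi),\qquad b(y)=u^{-1}\beta(\pi_*\xi),\qquad r_s(y)=\dot h_s+b(y).
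\]
Here $q$ and $b$ are extended to $\R^N$ as one-forms with values in $\mathfrak{so}(n)$ and $\R^n$. Set $\bar A=A_0+\frac12\sum_{i=1}^nA_i'A_i$ and
\[
\Lambda(y)=A'(u)\xi+A(u)q(y),\qquad \Lambda_0(y)=\bar A'(u)\xi+A(u)b(y).
\]
Both $\Lambda$ and $\Lambda_0$ are smooth, and \emph{linear in $\xi$}. We consider the It\^o equation for $Y=(U,\xi)$, with $Y_0=(u_0,0)$,
\begin{equation}\label{e.ito}
dU=A(U)\,dw+\bar A(U)\,ds,\qquad
d\xi=\Lambda(Y)\,dw+\bigl(\Lambda_0(Y)+A(U)\dot h\bigr)ds .
\end{equation}

\begin{lemma}\label{l.tangent}
Suppose that $d\langle w^i,w^j\rangle=\delta_{ij}\,ds$. Then the solution of \eqref{e.ito} solves \eqref{e.strat} with
\begin{equation}\label{e.p}
d\mathbf p=q(Y)\,dw+r_s(Y)\,ds .
\end{equation}
In particular $Y\in T\OO$. Moreover, $v=\pi_*\xi$ satisfies
\begin{equation}\label{e.general}
Dv=T(\circ dX,v)+\bigl(U\dot h+\nabla_vZ-\tfrac12\Ric(v)+\beta(v)\bigr)ds .
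\end{equation}
\end{lemma}

\begin{proof}
For this $\mathbf p$, the It\^o correction in the second line of \eqref{e.strat} is
\[
\frac12\sum_i\bigl(A_i''(A_i,\xi)+A_i'A_i'\xi\bigr)+\frac12\sum_{i,j}q_{ji}\,(A_i'A_j+A_j'A_i).
\]
The first term is $(\bar A-A_0)'\xi$, and the second vanishes because $q$ is skew-symmetric. This proves the first assertion. Since $q=-\rho$, equation \eqref{e.rho} gives
\[
\rho\circ dw+d\mathbf p=\frac12\sum_iU^{-1}R(Ue_i,v)Ue_i\,ds+r_s\,ds=\Bigl(r_s-\frac12U^{-1}\Ric(v)\Bigr)ds .
\]
Substitution in \eqref{e.v} yields \eqref{e.general}.
\end{proof}

For $w=\omega$ we thus have $v=\mathbf v^h$ if $\beta=0$, and $v=\mathbf t^h$ if $Z=0$ and $\beta=\frac12\Ric$.

\subsection{The flow equation}

Following \cite{Dr,Hsu95}, we look for solutions of $\partial_t\omega^t=\mathbf p(\omega^t)$, with $\mathbf p$ as in \eqref{e.p}, in the form $d\omega^t=O^td\omega+a^tds$. Let $I$ be a nondegenerate compact interval containing $0$, and let $\ell=\max_{t\in I}|t|$. For $y\in C(I;\R^{2N})$ and $s\in[0,1]$ define $O^t$ and $a^t$, $t\in I$, by
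\begin{equation}\label{e.Oa}
\partial_tO^t=q(y^t)O^t,\quad O^0=\mathrm{Id},\qquad
\partial_ta^t=q(y^t)a^t+r_s(y^t),\quad a^0=0 .
\end{equation}
The matrices $O^t$ are orthogonal, and
\begin{equation}\label{e.alpha}
\alpha^t:=(O^t)^{-1}a^t=\int_0^t(O^\lambda)^{-1}r_s(y^\lambda)\,d\lambda .
\end{equation}

\begin{definition}\label{d.solution}
Let $\tau\leqslant1$ be a stopping time. A \emph{solution of the flow equation} on $I\times[0,\tau]$ is an adapted, jointly continuous field $Y^t_s$ such that for each $t\in I$ the process $Y^t$ solves \eqref{e.ito} on $[0,\tau]$ with driver
\[
\omega^t=\int_0^\cdot O^t_s\,d\omega_s+\int_0^\cdot a^t_s\,ds .
\]
Here $O_s$ and $a_s$ are obtained from $y=Y_s$ by \eqref{e.Oa}.
\end{definition}

We write $U^t,\xi^t,X^t,v^t,q^t,r^t$ for the processes associated with $Y^t$. Let $\HH=H^1(I;\R^{2N})$, which is continuously embedded in $C(I;\R^{2N})$.

\begin{proposition}[Maximal solution]\label{p.maximal}
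There are a stopping time $\sigma_I$ and a continuous adapted $\HH$-valued process $(Y_s)_{s<\sigma_I}$ with the following properties, where $\tau_k=\inf\{s<\sigma_I:\|Y_s\|_\infty\geqslant k\}$ for integers $k>|u_0|$.
\begin{enumerate}
\item $\tau_k\wedge1<\sigma_I$ and $\tau_k\uparrow\sigma_I$, and $Y$ is a solution on $I\times[0,\tau_k\wedge1]$.
\item If $\widetilde Y$ is a solution on $I\times[0,\tau]$, then $\tau<\sigma_I$ and $\widetilde Y=Y$ on $[0,\tau]$.
\item Almost surely, $Y^t_s\in T\OO$ and $\partial_tU^t_s=\xi^t_s$ for all $t\in I$ and $s<\sigma_I$. In particular $\partial_tX^t_s=v^t_s$.
\end{enumerate}
The same holds for a Brownian motion on any filtered probability space, and $(Y,\sigma_I)$ is a measurable function of that Brownian motion.
\end{proposition}

\begin{proof}
Let $y,\tilde y$ have supremum norm at most $k$. From the identity $\partial_t(\widetilde O^{-1}O)=\widetilde O^{-1}(q(y)-q(\tilde y))O$ and from \eqref{e.alpha} we get
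\begin{equation}\label{e.lip}
\|a\|_\infty\leqslant C_k\kappa_s,\qquad
\|O-\widetilde O\|_\infty+\kappa_s^{-1}\|a-\tilde a\|_\infty\leqslant C_k\|y-\tilde y\|_{L^2(I)} .
\end{equation}
By \eqref{e.Oa}, the maps $y\mapsto O$ and $y\mapsto a/\kappa_s$ are therefore bounded and Lipschitz from balls of $C(I)$ into $C^1(I)$, uniformly in $s$.

(1) Substituting $dw=O\,d\omega+a\,ds$ in \eqref{e.ito} gives an equation
\[
dY=\Sigma(Y)\,d\omega+B_s(Y)\,ds\quad\text{in }\HH .
\]
The space $H^1(I)$ is an algebra, and composition with a smooth function is Lipschitz on its bounded sets. So $\Sigma$ and $B_s/\kappa_s$ are Lipschitz on bounded subsets of $\HH$, uniformly in $s$. Truncation and Picard iteration, with the estimates of Lemma \ref{l.moment}, give a strong solution up to a time $\sigma_I$ such that $\|Y_s\|_\HH$ is unbounded on $[0,\sigma_I)$ if $\sigma_I\leqslant1$.

On $\{\|y\|_\infty\leqslant k\}$ the chain rule bounds the $\HH$-norms of $\Sigma(y)$ and $B_s(y)/\kappa_s$ by $C_k(1+\|y\|_\HH)$. By Lemma \ref{l.moment}, $\|Y_s\|_\HH$ is a.s.\ bounded for $s<\tau_k\wedge\sigma_I$. Hence $\tau_k<\sigma_I$ whenever $\sigma_I\leqslant1$, and $\tau_k\uparrow\sigma_I$ by continuity of $Y$. Evaluation at $t$ is a bounded linear map on $\HH$, so $Y$ is a solution in the sense of Definition \ref{d.solution}.

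(2) Stop both fields at $\tau$, or earlier if the supremum norm of one of them reaches $k$. Let $\psi^t(s)$ be the mean square of the difference of the stopped fields at $(t,s)$. By \eqref{e.lip},
\[
\psi^t(s)\leqslant C_k\int_0^s\Bigl(\psi^t(s')+\int_I\psi^\lambda(s')\,d\lambda\Bigr)ds' .
\]
Integrating in $t$ and using Gronwall's lemma, we see that the stopped fields agree. As $\widetilde Y$ is a.s.\ bounded on $I\times[0,\tau]$, it follows that $\tau<\tau_k$ for large $k$.

(3) Lemma \ref{l.tangent} gives $Y^t_s\in T\OO$ for rational $t$, and continuity gives it for all $t$. Apply the bounded operator $\partial_t:H^1(I)\to L^2(I)$ to the equation for $U$ and use \eqref{e.Oa}. For $\eta=\partial_tU$ we obtain
\[
d\eta=A'(U)\eta\,d\omega^t+\bar A'(U)\eta\,ds+A(U)(q\,d\omega^t+r\,ds).
\]
Thus $z=\eta-\xi$ solves $dz=A'(U)z\,d\omega^t+\bar A'(U)z\,ds$ in $L^2(I)$, with $z_0=0$. Lemma \ref{l.moment} with $\gamma=0$ shows that $z=0$ up to each $\tau_k$. Since $\xi^t_s$ is continuous in $t$, the derivative exists in the classical sense.
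\end{proof}

The process $Y^0$ is driven by $\omega$, so $X^0=X$ and $\sigma_I\leqslant\life$. By uniqueness, the solutions for different intervals agree where both are defined. The next result shows that the flow can explode only by leaving every compact subset of $\M$.

\begin{proposition}\label{p.escape}
Suppose that for every compact $K\subset\M$ there is a constant $C_K$ such that, almost surely, $|\beta(v^t_s)|\leqslant C_K$ whenever $X^t_s\in K$. Then, almost surely on $\{\sigma_I\leqslant1\}$, the set $\{X^t_s:t\in I,\ s<\sigma_I\}$ is not relatively compact.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be a relatively compact open neighborhood of $x_0$, and let
\[
\theta=\sigma_I\wedge\inf\{s<\sigma_I:X^t_s\notin\mathcal U\text{ for some }t\in I\}.
\]
For $s<\theta$ the frames $U^t_s$ lie in a fixed compact set, and $|r^t_s|+|a^t_s|\leqslant C\kappa_s$ by the hypothesis and \eqref{e.alpha}. We have $d\xi^t=f^td\omega+f^t_0\,ds$, where
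\[
f^t=\Lambda(Y^t)O^t,\qquad f_0^t=\Lambda(Y^t)a^t+\Lambda_0(Y^t)+A(U^t)\dot h .
\]
Linearity in $\xi$ gives $|f^t|+\kappa_s^{-1}|f^t_0|\leqslant C(1+|\xi^t|)$. By Lemma \ref{l.moment},
\begin{equation}\label{e.fourth}
\sup_{t\in I}\E\sup_{s<\theta}|\xi^t_s|^4<\infty .
\end{equation}
Next, $\partial_tU=\xi$, $|\partial_tO|\leqslant C|\xi|$ and $|\partial_ta|\leqslant C\kappa_s(1+|\xi|)$. Using the linearity again, we find for a.e.\ $t$
\[
|\partial_tf^t|+\kappa_s^{-1}|\partial_tf^t_0|\leqslant C\bigl(|\partial_t\xi^t|+1+|\xi^t|^2\bigr).
\]
So Lemma \ref{l.moment} applies to the $L^2(I)$-valued process $\partial_t\xi$ with
\[
\gamma=C\Bigl(1+\int_I\sup_{s<\theta}|\xi^t_s|^4\,dt\Bigr)^{1/2},
\]
and $\E\gamma^2<\infty$ by \eqref{e.fourth}. Consequently $\E\sup_{s<\theta}\|Y_s\|_\HH^2<\infty$, which forces $\theta<\sigma_I$ a.s.\ on $\{\sigma_I\leqslant1\}$. Now let $\mathcal U$ run through a countable exhaustion of $\M$.
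\end{proof}

\begin{remark}
Both proofs allow the initial condition $Y^t_0=(u(t),\dot u(t))$, where $u$ is a smooth curve in $\OO$. For $h=0$ and $\beta=0$ each $\omega^t$ is a Brownian motion. On a compact manifold we obtain diffusions $X^t$ started at $\pi u(t)$ such that $\partial_tX^t$ is the damped parallel transport of $\pi_*\dot u(t)$ for every $t$. For smooth initial curves, this solves the equation of \cite{ACT} for generators of constant rank.
\end{remark}

\section{Quasi-invariance of the horizontal Wiener measure}\label{s.QI}

\subsection{Change of measure}

For $s<\sigma_I$ let $\delta^t_s=\int_0^s\langle r^t,d\omega^t\rangle$. Viewed as an $H^1(I)$-valued integral, this process is jointly continuous in $(t,s)$. Integrating in $t$ and using \eqref{e.alpha}, we get
\begin{equation}\label{e.E}
\cE^t_s:=\exp\Bigl(-\int_0^t\delta^\lambda_s\,d\lambda\Bigr)
=\exp\Bigl(-\int_0^s\langle\alpha^t,d\omega\rangle-\frac12\int_0^s|\alpha^t|^2ds'\Bigr).
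\end{equation}
Let $\Omega_I=\{\sigma_I=\infty\}$ and $\delta=\delta^0_1$. The following local form of quasi-invariance holds without any hypothesis.

\begin{proposition}\label{p.shift}
Let $t\in I$ and $J=I-t$. For every measurable $F\geqslant0$ on $W_0(\R^n)$,
\begin{equation}\label{e.shift}
\E[F(\omega^t)\cE^t_1;\Omega_I]=\E[F;\Omega_J].
\end{equation}
Moreover, a.s.\ on $\Omega_I$ we have $Y^\lambda(\omega^t)=Y^{t+\lambda}$ for all $\lambda\in J$, and $\delta(\omega^t)=\delta^t_1$.
\end{proposition}

\begin{proof}
Let $\tau=\tau_k\wedge1$. By \eqref{e.lip} and Novikov's criterion, $\mathbb Q=\cE^t_\tau\,\mu$ is a probability measure. By the theorems of Girsanov and L\'evy,
\[
\tilde\omega_s=\omega^t_{s\wedge\tau}+\omega_s-\omega_{s\wedge\tau}
\]
is a Brownian motion under $\mathbb Q$. For the field $\widetilde Y^\lambda=Y^{t+\lambda}$, $\lambda\in J$, the solutions of \eqref{e.Oa} are
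\[
\widetilde O^\lambda=O^{t+\lambda}(O^t)^{-1},\qquad\tilde a^\lambda=a^{t+\lambda}-\widetilde O^\lambda a^t .
\]
Hence $\widetilde O^\lambda d\tilde\omega+\tilde a^\lambda ds=d\omega^{t+\lambda}$ on $[0,\tau]$. So $\widetilde Y$ solves the flow equation on $J\times[0,\tau]$ for the Brownian motion $\tilde\omega$, and by uniqueness
\begin{equation}\label{e.ident}
Y^\lambda_s(\tilde\omega)=Y^{t+\lambda}_s,\qquad\lambda\in J,\ s\leqslant\tau .
\end{equation}
Let $\tau^J_k$ denote the exit times for the interval $J$. It follows from \eqref{e.ident} that $\tau^J_k(\tilde\omega)=\tau_k$. On $\{\tau_k=\infty\}$ we have $\tilde\omega=\omega^t$, and so
\[
\E[F(\omega^t)\cE^t_1;\tau_k=\infty]=\E_{\mathbb Q}[F(\tilde\omega);\tau^J_k(\tilde\omega)=\infty]=\E[F;\tau^J_k=\infty].
\]
Letting $k\to\infty$ gives \eqref{e.shift}. The other two assertions follow from \eqref{e.ident} on each event $\{\tau_k=\infty\}$.
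\end{proof}

We call the flow equation \emph{complete} if $\sigma_I=\life$ a.s.\ for every $I$.

\begin{thm}\label{t.QI}
If the flow equation is complete, then the vector field $v=v^0$ generates the quasi-invariant flow $\zeta_t(X)=X^t$. The density is $K_t=\cE^{-t}_1$, and it satisfies \eqref{e.density} with $\delta=\int_0^1\langle r^0,d\omega\rangle$.
\end{thm}

\begin{proof}
All the events $\Omega_I$ coincide with $\Omega_0$ up to null sets, so $X^t$ is defined for all $t\in\R$ a.s.\ on $\Omega_0$. By Proposition \ref{p.shift}, $X^t=X(\omega^t)$ and
\begin{equation}\label{e.CM}
\int(F\circ\zeta_t)\,\cE^t_1\,d\mu_L=\int F\,d\mu_L
\end{equation}
for all measurable $F\geqslant0$ on $W_{x_0}(\M)$. As $\cE^t_1>0$, this gives (1) of Definition \ref{d.flow}. The identity $Y^\lambda(\omega^t)=Y^{t+\lambda}$ gives (2), and together with Proposition \ref{p.maximal}(3) it gives (3). Applying \eqref{e.CM} at time $-t$ to $F\circ\zeta_t$ shows that $K_t=\cE_1^{-t}$. Finally, $\delta^\lambda_1$ is a version of $\delta\circ\zeta_\lambda$ which is continuous in $\lambda$, so \eqref{e.E} yields \eqref{e.density}.
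\end{proof}

\subsection{The damped flow}

The criterion below resembles X.-M.~Li's criterion for strong $1$-completeness \cite{Li}. The use of the density to carry an estimate along the flow goes back at least to \cite{Cr}.

\begin{thm}[Quasi-invariance I]\label{t.damped}
Let $\beta=0$ and assume \eqref{e.L1}. Then the flow equation is complete, and \eqref{e.Lp} holds. Condition \eqref{e.L1} is satisfied if $\M$ is compact.
\end{thm}

\begin{proof}
The last assertion is Lemma \ref{l.moment} applied to the linear equation for $\xi$ in \eqref{e.ito}. Since $\beta=0$, we have $r^t=\dot h$, and \eqref{e.alpha} gives
\begin{equation}\label{e.abound}
|a^t_s|=|\alpha^t_s|\leqslant|t|\,|\dot h_s| .
\end{equation}
By Doob's inequality, $\E\sup_{s<\sigma_I}|\delta^\lambda_s|\leqslant2\|h\|+\ell\|h\|^2$ for $\lambda\in I$. Therefore
\[
m:=\exp\Bigl(-\int_I\sup_{s<\sigma_I}|\delta^\lambda_s|\,d\lambda\Bigr)>0\quad\text{a.s.},
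\]
and $\cE^t_s\geqslant m$ for all $t\in I$ and $s<\sigma_I$. With $\tau$ and $\mathbb Q$ as in the proof of Proposition \ref{p.shift}, identity \eqref{e.ident} gives
\[
\E\Bigl[m\sup_{s\leqslant\tau}|v^t_s|\Bigr]\leqslant\E_{\mathbb Q}\sup_{s\leqslant\tau}|v^0_s(\tilde\omega)|\leqslant\E\sup_{s<\life}|\mathbf v^h_s| .
\]
Let $k\to\infty$ and integrate over $t$. We conclude that $\int_I\sup_{s<\sigma_I}|v^t_s|\,dt$ is a.s.\ finite. Since $\partial_tX^t=v^t$, this quantity bounds $d(X^t_s,X_s)$ for all $t\in I$ and $s<\sigma_I$.

On $\{\sigma_I<\life\}$ the set $X([0,\sigma_I])$ is compact. As the metric is complete, the set $\{X^t_s:t\in I,\ s<\sigma_I\}$ is then relatively compact. By Proposition \ref{p.escape}, this event is null.

Finally, by \eqref{e.E}, $(\cE^{-t}_1)^p$ is the product of the stochastic exponential of $-p\int\langle\alpha^{-t},d\omega\rangle$ and of $\exp\bigl(\frac12p(p-1)\int_0^1|\alpha^{-t}|^2ds\bigr)$. The first factor has integral at most one over $\Omega_0$, and the second is bounded by means of \eqref{e.abound}. This proves \eqref{e.Lp}.
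\end{proof}

\begin{example}
Suppose that $\nabla$ preserves a complete Riemannian metric extending $g_\Ho$, and that $T$, $\nabla T$, $\Ric$, $Z$ and $\nabla Z$ are bounded. In a parallel frame, \eqref{e.damped} is a linear It\^o equation with bounded coefficients, so \eqref{e.L1} holds for every $h$. No bound on the full curvature tensor is required.
\end{example}

\subsection{Complete Riemannian foliations}

In this subsection $g$ is a complete bundle-like metric, $\nabla$ is the Bott connection, $Z=0$ and $\beta=\frac12\Ric$. Then \eqref{e.general} reduces to \eqref{e.undamped}. By (B1) and (B2), almost surely for all $t\in I$ and $s<\sigma_I$,
\begin{equation}\label{e.hor}
\pi_\Ho v^t_s=U^t_sh_s,\qquad\beta(v^t_s)=\tfrac12\Ric(U^t_sh_s).
\end{equation}
So $\delta$ is given by \eqref{e.div}, and the hypothesis of Proposition \ref{p.escape} holds.

We call a $C^1$ curve in $\OO$ a \emph{leaf curve} if it is a parallel frame along a curve tangent to $\V$. Its length is by definition the length of its projection. By (B2), the functions
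\begin{equation}\label{e.basic}
R_{ij}(u)=u^{-1}R(ue_i,ue_j)u\qquad\text{and}\qquad A_kR_{ij},\qquad 1\leqslant i,j,k\leqslant n,
\end{equation}
are locally pulled back from the frame bundle of the base of a submersion. Hence they are constant along leaf curves.

We recall some facts on stochastic flows; see \cite[Chapter 4]{Ku} and \cite[Chapter V]{Pr}. Let $w$ be a continuous semimartingale and fix $s_0\in[0,1]$. A Stratonovich equation driven by $w$ with smooth compactly supported coefficients generates a flow of diffeomorphisms of $\R^N$, whose derivative solves the linearized equation. Patching such flows gives the maximal flow $\Psi_{s_0,s}(u)$, $s_0\leqslant s<\life(u)$, of the equation $dU=A(U)\circ dw$ on $\OO$. Almost surely $\life(\cdot)$ is lower semicontinuous, $\Psi_{s_0,s}(u)$ and its derivative in $u$ are jointly continuous in $(s,u)$, and no trajectory with $\life(u)\leqslant1$ is relatively compact.

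The next lemma is a stochastic form of the classical fact that horizontal holonomy between totally geodesic leaves is isometric; see \cite{BH}.

\begin{lemma}\label{l.rigid}
Suppose that the leaves are totally geodesic. Then almost surely the following holds. Whenever $u$ and $\tilde u$ are joined by a leaf curve of length $l$, we have $\life(u)=\life(\tilde u)$, and before this time $\Psi_{s_0,s}(u)$ and $\Psi_{s_0,s}(\tilde u)$ are joined by a leaf curve of length $l$.
\end{lemma}

\begin{proof}
Let $\xi\in T_u\OO$ satisfy $\varpi(\xi)=0$ and $\pi_*\xi\in\V$. Its image under the derivative of $\Psi_{s_0,s}$ solves \eqref{e.strat} with $\mathbf p=0$. By (B1) and (B2), the linear system \eqref{e.rho}--\eqref{e.v} is solved by $\rho=0$ together with the parallel transport of $\pi_*\xi$. This transport is vertical, and its length is constant by (B3). By density and continuity, this description holds a.s.\ for all such $\xi$ at once.

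Now let $c$ be a leaf curve of length $l$ from $u$ to $\tilde u$, and let $\life_c$ be the minimum of $\life(\cdot)$ on $c$. For $s<\life_c$, the curve $\Psi_{s_0,s}\circ c$ is a leaf curve of length $l$. If $\life_c<\life(u)$, all these curves lie over a bounded subset of $\M$, hence in a compact subset of $\OO$. This contradicts explosion at the point where the minimum is attained. So $\life_c=\life(u)$, and in the same way $\life_c=\life(\tilde u)$.
\end{proof}

Let $d_\F(x)$ be the distance from $x_0$ to the leaf through $x$. We need the following form of the equidistance of the leaves.

\begin{lemma}\label{l.distance}
Suppose that the leaves are totally geodesic. Then $d_\F$ is continuous, and $|d_\F(c(1))-d_\F(c(0))|\leqslant\int_0^1|\pi_\Ho\dot c|\,dt$ for every $C^1$ curve $c$ in $\M$.
\end{lemma}

\begin{proof}
Let $\pi(u)=x$. For $z\in\R^n$ let $P(z)=\pi(e^{Az}u)$, where $e^{Az}$ is the time-one flow of the vector field $A(\cdot)z$. This flow is complete because its trajectories project to curves of speed $|z|$. If $\tilde x$ is on the leaf through $x$, then $u$ is joined by a leaf curve to a frame $\tilde u$ over $\tilde x$. By Lemma \ref{l.rigid} with $w_s=sz$, the point $\pi(e^{Az}\tilde u)$ is on the leaf through $P(z)$. Its distance to $\tilde x$ is at most $|z|$. Hence $d_\F(P(z))\leqslant d_\F(x)+|z|$. Reversing the flow, we get $|d_\F(P(z))-d_\F(x)|\leqslant|z|$.

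Let $f$ be a submersion defining $\F$ near $x$. Then $f\circ P$ is a local diffeomorphism at $0$, and $z(\cdot)=(f\circ P)^{-1}\circ f$ vanishes at $x$ with differential $u^{-1}\pi_\Ho$. A point $x'$ near $x$ is on the same leaf as $P(z(x'))$, so $|d_\F(x')-d_\F(x)|\leqslant|z(x')|$. Thus $d_\F$ is continuous, and the Dini derivatives of $d_\F\circ c$ are everywhere bounded in absolute value by $|\pi_\Ho\dot c|$.
\end{proof}

\begin{thm}[Quasi-invariance II]\label{t.foliation}
If the leaves are totally geodesic, or if $\M$ is compact, then the flow equation is complete.
\end{thm}

Theorem \ref{B} follows from this statement, Theorem \ref{t.QI} and Remark \ref{r.drift}.

\begin{proof}
The compact case is immediate from Proposition \ref{p.escape}, so let the leaves be totally geodesic. Write $B_\varrho$ for the open ball of radius $\varrho$ about $x_0$. Fix $I$ and an integer $\varrho_0\geqslant1$, and set
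\[
\theta=\sigma_I\wedge\inf\{s<\life:X_s\notin B_{\varrho_0}\}.
\]
We shall prove that
\begin{equation}\label{e.goal}
\sup\{d(x_0,X^t_s):t\in I,\ s<\theta\}<\infty\quad\text{a.s.}
\end{equation}
On $\{\sigma_I<\life\}$ we have $\theta=\sigma_I$ for large $\varrho_0$. So \eqref{e.goal} and Proposition \ref{p.escape} show that this event is null, which is the theorem.

\smallskip
\emph{Step 1: estimates for the drivers.} Put $\varrho=\varrho_0+\ell\|h\|_\infty$ and $S=\{d_\F\leqslant\varrho\}$. By Lemma \ref{l.distance} and \eqref{e.hor}, $X^t_s\in S$ for $t\in I$ and $s<\theta$. Every leaf in $S$ meets the relatively compact ball $B_{\varrho+1}$, so the functions \eqref{e.basic} are bounded on $\pi^{-1}(S)$. It follows that $|r^t_s|+|a^t_s|\leqslant C\kappa_s$ for $s<\theta$. By \eqref{e.rho}, (B2) and \eqref{e.hor},
\[
dq^t=-\sum_{i,j}h^j\Bigl(R_{ij}(U^t)\,d\omega^{t,i}+\frac12(A_iR_{ij})(U^t)\,ds\Bigr).
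\]
Hence each moment of $Q^t=\sup_{s<\theta}|q^t_s|$ is bounded uniformly in $t\in I$. For $t'<t$ and $s<\theta$, equation \eqref{e.Oa} now gives
\begin{equation}\label{e.gamma}
|O^t_s-O^{t'}_s|+\kappa_s^{-1}|a^t_s-a^{t'}_s|\leqslant\gamma:=C\int_{t'}^t(1+Q^\lambda)\,d\lambda,
\end{equation}
and $\E\gamma^p\leqslant C_p|t-t'|^p$ for all $p\geqslant2$. We define continuous semimartingales on all of $[0,1]$ by $dw^t=\mathbf 1_{\{s<\theta\}}(O^td\omega+a^tds)$, and we let $\Psi^t$ be the maximal flow driven by $w^t$.

\smallskip
\emph{Step 2: a uniform time step near $x_0$.} We claim that a.s.\ there is an integer $m\geqslant1$ such that, for all rational $t\in I$ and all integers $0\leqslant j<m$,
\begin{equation}\label{e.step}
\pi\Psi^t_{j/m,s}(u)\in B_{\varrho+2}\quad\text{whenever}\quad\pi(u)\in B_{\varrho+1},\quad\tfrac jm\leqslant s\leqslant\tfrac{j+1}m .
\end{equation}
Choose $\chi\in C^\infty_c(\R^N)$ equal to one near $\pi^{-1}(\overline B_{\varrho+2})$. Let $\Phi^t_s$ be the flow of diffeomorphisms of $\R^N$ generated by $dU=(\chi A)(U)\circ dw^t$. Lemma \ref{l.moment} and \eqref{e.gamma} give
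\[
\E\sup_s|\Phi^t_s(u)-\Phi^{t'}_s(\tilde u)|^p\leqslant C_p\bigl(|t-t'|+|u-\tilde u|\bigr)^p,\qquad p\geqslant2 .
\]
By Kolmogorov's criterion, $(t,u)\mapsto\Phi^t_\cdot(u)$ has a modification which is continuous with values in $C([0,1];\R^N)$. Almost surely it agrees with the original for all rational $t$ and all $u$. Points outside the support of $\chi$ do not move. So the paths $\Phi^t_\cdot(u)$, with $t\in I$ rational and $u\in\R^N$, are a.s.\ equicontinuous.

Since each $\Phi^t_{s_0}$ is onto, the maps $\Phi^t_s\circ(\Phi^t_{s_0})^{-1}$ therefore tend to the identity as $s-s_0\to0$, uniformly on $\R^N$ and in rational $t\in I$. For large $m$, their trajectories started over $B_{\varrho+1}$ at time $j/m$ remain over $B_{\varrho+2}$ for a time $1/m$. There $\chi=1$, so they are trajectories of $\Psi^t$. This proves \eqref{e.step}.

\smallskip
\emph{Step 3: propagation along the leaves.} For $l>0$ let $G_l$ be the set of points $x$ such that $\exp_xV\in B_{\varrho+1}$ for some $V\in\V_x$ with $|V|<l$. These sets are open and increase with $l$. The leaves are totally geodesic and complete, so the $G_l$ cover $S$ by the Hopf--Rinow theorem. As $S$ is closed, for each $d\geqslant0$ there is $l(d)<\infty$ such that $G_{l(d)}$ contains all points of $S$ at distance at most $d$ from $x_0$. Put $d_0=0$ and $d_{j+1}=\varrho+2+l(d_j)$.

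Let $t\in I$ be rational. Suppose that $j<m$, $j/m<\theta$ and $d(x_0,X^t_{j/m})\leqslant d_j$. Since $X^t_{j/m}\in S$, the frame $U^t_{j/m}$ is joined by a leaf curve of length less than $l(d_j)$ to a frame over $B_{\varrho+1}$. For $j/m\leqslant s<\theta$ we have $U^t_s=\Psi^t_{j/m,s}(U^t_{j/m})$. Lemma \ref{l.rigid} holds a.s.\ for all rational $t$ and $s_0$ simultaneously. Together with \eqref{e.step} it gives
\[
d(x_0,X^t_s)\leqslant d_{j+1}\qquad\text{for }\tfrac jm\leqslant s\leqslant\tfrac{j+1}m,\ s<\theta .
\]
By induction, $d(x_0,X^t_s)\leqslant\max_{j\leqslant m}d_j$ for all $s<\theta$ and all rational $t\in I$. Continuity in $t$ gives \eqref{e.goal}.
\end{proof}

\subsection{Examples without a flow}

We now prove Theorem \ref{C}.

\begin{example}[A complete Riemannian submersion]\label{x.submersion}
Let $\M=\mathbb C^2$, with coordinates $x=x_1+ix_2$, $y=y_1+iy_2$ and with the origin as starting point. Put $\vartheta=-2y_1^2y_2$ and
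\[
g=|dx|^2+|dy-e^{i\vartheta}dx|^2 .
\]
This metric is bi-Lipschitz to the Euclidean one, hence complete, and its volume is the Lebesgue measure. The map $x$ is a Riemannian submersion onto the Euclidean plane, with $\Ho=\{dy=e^{i\vartheta}dx\}$. Write $c\cdot\partial_x=\operatorname{Re}c\,\partial_{x_1}+\operatorname{Im}c\,\partial_{x_2}$. The fields
\[
E_1=\partial_{y_1}+e^{-i\vartheta}\cdot\partial_x,\qquad E_2=\partial_{y_2}+ie^{-i\vartheta}\cdot\partial_x
\]
form an orthonormal frame of $\Ho$ and are divergence-free. So $L=\operatorname{div}\nabla_\Ho=E_1^2+E_2^2$. For the corresponding diffusion, $y$ is a planar Brownian motion and $x=\int e^{-i\vartheta(y)}\circ dy$. In particular there is no explosion.

We have $[E_1,E_2]=c(y)\cdot\partial_x$ with $c=(\partial_1\vartheta+i\partial_2\vartheta)e^{-i\vartheta}$, and further brackets produce all partial derivatives of $c$. If these spanned at most a real line at some point, the real-analytic function $c$ would take its values in a line. But $c=-2i$ at $(y_1,y_2)=(1,0)$ and $c=-4\pi-2i$ at $(1,\pi)$. So $\Ho$ is bracket-generating.

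Consider next the diffusion generated by $\frac12\Delta_\Ho$, with $u_0$ the lift of the standard frame. The horizontal lifts of $\partial_{x_1},\partial_{x_2}$ are parallel, so $x=\omega$ and $dy=e^{i\vartheta(y)}\circ d\omega$. In terms of the planar Brownian motion $B=\int e^{i\vartheta}d\omega$,
\[
dy_1=dB^1+y_1^2\,ds,\qquad dy_2=dB^2-2y_1y_2\,ds .
\]
The process $z=y_1-B^1\geqslant0$ solves $\dot z=(z+B^1)^2$. It explodes before time $1$ if $B^1\geqslant10$ on $[\frac12,1]$, and it does not if $|B^1|\leqslant\frac12$ on $[0,1]$. The component $y_2$ cannot explode before $y_1$. So the set $\Gamma\subset W_0(\R^2)$ of drivers without explosion satisfies $0<\mu(\Gamma)<1$.

By Remark \ref{r.drift}, the law of the path $x$ under $\mu_L$ is equivalent to $\mathbf 1_\Gamma\,\mu$. A set which is a.e.\ invariant under all Cameron--Martin translations has Wiener measure $0$ or $1$ \cite[Section 2.5]{Bo}. Hence there is $h\in\CM$ such that the law of $x$ is not equivalent to its translate by $h$. On the other hand, $dx(\mathbf t^h)=h$. Any flow of $\mathbf t^h$ thus satisfies $x\circ\zeta_1=x+h$, and it cannot preserve the null sets of $\mu_L$.
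\end{example}

\begin{example}[A non-explosive drift]\label{x.riccati}
Let $\M=\mathbb C$ be Euclidean, with $\Ho=T\M$, $Z(z)=z^2$, $x_0=2$ and $h_s=is$. The solution of $dX=d\omega+X^2ds$ is a.s.\ global \cite{HM}. Leimbach and Scheutzow \cite{LS} showed that it explodes for exceptional initial points, and we need the analogous fact for exceptional translations of the noise.

Here $\mathbf v^h_s=h_s+2\int_0^sX\mathbf v^h\,ds'$ and $\omega_s=X_s-2-\int_0^sX^2ds'$. Along a flow of $\mathbf v^h$ the driver would therefore be $\omega+th$. So a.s.\ none of the drivers $\omega+th$, $t\in\R$, would cause explosion in $[0,1]$.

For a continuous driver $w$, the function $\eta=-1/(X-w)$ solves
\[
\dot\eta=(1-w\eta)^2,\qquad\eta_0=-\tfrac12 .
\]
For small $\|w\|_\infty$ this equation has a solution on $[0,1]$ depending smoothly on $w$, and $X$ explodes at the first zero of $\eta$. Take $w=th$ and write $\eta=\eta(s,t)$. Then $\eta(s,0)=s-\frac12$, and
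\[
\partial_t\eta(\tfrac12,0)=-2i\int_0^{1/2}s\bigl(s-\tfrac12\bigr)ds=\frac i{24}.
\]
So $(\frac12,0)$ is a nondegenerate zero of the planar map $(s,t)\mapsto\eta$. By degree theory, the map associated with $\omega+th$ still has a zero near this point when $\|\omega\|_\infty$ is small enough. That event has positive probability, so $\mathbf v^h$ generates no flow in the sense of Definition \ref{d.flow}.
\end{example}

\section{Integration by parts formulas}\label{s.IBP}

We equip $W_{x_0}(\M)$ with the uniform distance of a complete Riemannian metric. The next theorem applies to $\mathbf v^h$ in the setting of Theorem \ref{A}, and to $\mathbf t^h$ in the setting of Theorem \ref{B} with $Z=0$. For cylinder functions on compact manifolds it recovers formulas of \cite{ELL,BFG,CGT}. For complete totally geodesic foliations it needs no assumption on the curvature.

\begin{thm}[Integration by parts]\label{t.IBP}
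Suppose that the flow equation is complete, and let $F$ be bounded and locally Lipschitz on $W_{x_0}(\M)$. Then $\mathbf D_vF=\frac d{dt}\big|_{t=0}F\circ\zeta_t$ exists a.e. If $\mathbf D_vF-F\delta\in L^1(\mu_L)$, then
\begin{equation}\label{e.IBP}
\int G\,(\mathbf D_vF-F\delta)\,d\mu_L=0
\end{equation}
for $G=1$, and more generally for every bounded measurable $G$ such that $G\circ\zeta_t=G$ a.e.\ for all $t$. Both $\mathbf D_vF$ and $F\delta$ are integrable if $F$ is Lipschitz and vanishes on the paths which leave some compact set $K$.
\end{thm}

For a smooth cylinder function $F=f(w_{s_1},\dots,w_{s_k})$, the derivative is the usual one, $\mathbf D_vF=\sum_i\langle d_if,v_{s_i}\rangle$.

\begin{proof}
For a.e.\ $w$ the function $t\mapsto F(\zeta_tw)$ is locally Lipschitz. By Fubini's theorem there is a $t$ at which it is differentiable for a.e.\ $w$. The group property and quasi-invariance transfer this to $t=0$.

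By \eqref{e.E}, the function $t\mapsto G\,(F\circ\zeta_t)\,\cE^t_1$ is locally Lipschitz. For each $t$ its derivative equals $(H\circ\zeta_t)\,\cE^t_1$ a.e., where $H=G(\mathbf D_vF-F\delta)$. By \eqref{e.CM}, this derivative has the same $L^1$ norm and the same integral as $H$. Fubini's theorem and \eqref{e.CM} now give
\[
\int H\,d\mu_L=\int\bigl((GF)\circ\zeta_1\bigr)\,\cE^1_1\,d\mu_L-\int GF\,d\mu_L=0 .
\]

For the last assertion, $\mathbf D_vF$ and $F\delta$ vanish on the paths which leave $K$, and they are bounded by $C(\sup_s|v_s|+|\delta|)$ on the other paths. Stop $Y^0$ and $\delta^0$ when $X$ leaves a relatively compact open neighborhood of $K$. The stopped processes have square-integrable suprema by Lemma \ref{l.moment}.
\end{proof}

\begin{corollary}[Ergodicity]\label{c.ergodic}
Suppose that \eqref{e.L1} holds for every $h\in\CM$. If $\Gamma\subset W_{x_0}(\M)$ is a.e.\ invariant under the flows of all the fields $\mathbf v^h$, then $\mu_L(\Gamma)\in\{0,1\}$.
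\end{corollary}

\begin{proof}
Regard $\Gamma$ as a subset of $\Omega_0$, and take $\dot h=\mathbf 1_{(s_1,s_2]}e_i$. Up to time $s_1$ the flow equation is solved by $Y^t=(U,0)$, so the flow does not change $\omega$ on $[0,s_1]$. If $G_0$ is bounded and $\mathcal B_{s_1}$-measurable, we may therefore apply \eqref{e.IBP} with $F=1$ and $G=\mathbf 1_\Gamma G_0$. This gives
\[
\E\bigl[\mathbf 1_\Gamma\,G_0\,(\omega^i_{s_2}-\omega^i_{s_1})\bigr]=0 .
\]
Thus $\mathbf 1_\Gamma$ is orthogonal to all It\^o integrals in $L^2(\mu)$. By It\^o's representation theorem it is constant.
\end{proof}

\end{document}
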